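\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\newtheorem*{theoremD}{Theorem D}
\newtheorem*{theoremE}{Theorem E}
\newtheorem*{maincorollary}{Corollary}
\numberwithin{equation}{section}

\newcommand{\et}{\quad\mbox{and}\quad}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Prob}{\mathrm{Prob}}
\newcommand{\uf}{\mathbf{f}}
\newcommand{\uh}{\mathbf{h}}
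\newcommand{\up}{\mathbf{p}}
\newcommand{\uv}{\mathbf{v}}
\newcommand{\uw}{\mathbf{w}}
\newcommand{\ux}{\mathbf{x}}
\newcommand{\uy}{\mathbf{y}}
\newcommand{\uz}{\mathbf{z}}

\begin{document}

\title{Systems of linear forms with sign constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Schmidt proved that the golden ratio is an admissible exponent in
Dirichlet's theorem for one linear form in two positive integers, and
Roy showed that it cannot be increased. Champagne and Roy later treated
one form in many variables, with integer points pointing close to a given
subspace. We solve the problem for any number of linear forms, each with
its own exponent, and for any closed cone of directions. For $r$ forms in
two or more positive integers, the optimal common exponent is
$(2-r+\sqrt{r^2+4})/(2r)$. We also determine all values taken by the
constrained exponent, and the Hausdorff dimension of the set where it is
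minimal. In Schmidt's original problem, this dimension is $3-\sqrt5$.
\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be a real $r\times d$ matrix. By Dirichlet's box principle,
infinitely many points $(\ux,\uy)\in\bZ^d\times\bZ^r$ satisfy
$\|A\ux-\uy\|\ll\|\ux\|^{-d/r}$. If the coordinates of $\ux$ have to be
positive, we still get the exponent $1/r$ by taking them all equal. For
$r=1$ and $d=2$, the truth lies strictly between these two exponents, at
the golden ratio $\gamma=(1+\sqrt5)/2$. Throughout the paper, $\psi$
denotes an arbitrary unbounded increasing function from $(1,\infty)$ to
$(0,\infty)$.

\begin{theoremA}[Schmidt \cite{Sc76}, Roy \cite{Ro}]
If $1,\alpha,\beta$ are linearly independent over $\bQ$, then the product
$|x_0+x_1\alpha+x_2\beta|\max\{x_1,x_2\}^\gamma$ takes arbitrarily small
values at integer points with $x_1,x_2>0$. For each $\psi$, there is such
a pair $(\alpha,\beta)$ for which this product is at least
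$1/\psi(\max\{x_1,x_2\})$ at all but finitely many of those points.
\end{theoremA}

Schmidt had conjectured in \cite{Sc83} that every exponent below $2$ is
admissible, and the first counterexample is due to Moshchevitin
\cite{Mo}. One form in more variables was considered by Thurnheer
\cite{Th} and by Bugeaud and Kristensen \cite{BK}. The most complete
result is that of Champagne and Roy \cite[Theorem 1.1]{CR}: for one linear
form on $\bZ^n$, and for points making a small angle with a proper
subspace of dimension $m+1$, the optimal exponent is
$(m+\sqrt{m^2+4m})/2$. In particular, the exponent for one form in $d$
positive integers is $\gamma$ for every $d\ge2$.

In this paper, we treat any number of forms and any closed cone of
directions, and we measure the set of extremal examples. For positive
integers, our results read as follows.

\begin{theoremB}
Let $r\ge1$, $d\ge2$ and $\gamma_r=(2-r+\sqrt{r^2+4})/(2r)$. Consider the
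real $r\times d$ matrices $A$ with $A\ux\notin\bZ^r$ for each non-zero
$\ux\in\bZ^d$, and the points $(\ux,\uy)\in\bZ^d\times\bZ^r$ for which
$\ux$ has positive coordinates.
\begin{itemize}
\item[(i)] For each $A$ and each $\epsilon>0$, infinitely many of these
points satisfy $\|A\ux-\uy\|\le\epsilon\|\ux\|^{-\gamma_r}$.
\item[(ii)] For each $\psi$, there is a matrix $A$ with algebraically
independent entries such that all but finitely many of them satisfy
$\|A\ux-\uy\|\ge\psi(\|\ux\|)^{-1}\|\ux\|^{-\gamma_r}$.
\item[(iii)] The matrices $A$ for which {\rm(i)} holds with no exponent
larger than $\gamma_r$ form a set of Hausdorff dimension
$(r+1)/(1+\gamma_r)$.
\end{itemize}
\end{theoremB}

Thus the optimal exponent for two forms is $1/\sqrt2$, and the extremal
pairs $(\alpha,\beta)$ in Schmidt's problem form a set of dimension
$2/(1+\gamma)=3-\sqrt5$.

\section{Main results and notation}

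We write $\|\cdot\|$ for the Euclidean norm and $|\cdot|$ for the maximum
norm. The projective distance $\dist(\uv,\uw)$ is the sine of the angle
between the lines $\bR\uv$ and $\bR\uw$, and $\dist(\uw,S)$ is its infimum
over the non-zero points $\uv$ of a set $S$. We fix positive integers
$k,m,r$ and real numbers $0<\rho_1\le\dots\le\rho_r$, and we put
\[
 d=k+m,\quad n=d+r,\quad \rho=\rho_1,\quad
 \sigma=\rho_1+\dots+\rho_r,\quad \theta=\frac{\rho}{1+\rho}.
\]
A \emph{system} is a surjective linear map
$L=(L_1,\dots,L_r)\colon\bR^n\to\bR^r$. We set
\[
 \Phi_L(\uw)=\max_{1\le i\le r}|L_i(\uw)|\,\|\uw\|^{\rho_i}.
\]
The kernel $H$ of $L$ has dimension $d$. We call it \emph{irrational} if
$H\cap\bZ^n=\{0\}$. We call it \emph{generic} if it lies on no proper
subvariety of the Grassmannian defined over $\bQ$ or, equivalently, if it
is the graph of an $r\times d$ matrix with algebraically independent
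entries. A generic subspace is irrational.

Our first result provides approximations.

\begin{theoremC}
Suppose that $\sigma\le m+\theta$. Let $L$ be a system with irrational
kernel $H$, and let $S\subset\bR^n\setminus\{0\}$ be a set which meets
every subspace of $H$ of dimension $k+1$. Then, for any
$\delta,\epsilon>0$, infinitely many $\uw\in\bZ^n$ satisfy
\begin{equation}\label{eq:main}
 \dist(\uw,S)\le\delta \et \Phi_L(\uw)\le\epsilon.
\end{equation}
\end{theoremC}

The second goes in the opposite direction. For $k=m=r=1$ and
$\rho=\gamma$, its parts (i)--(iv) give the main theorem of \cite{Ro}.

\begin{theoremD}
Suppose that $\sigma\ge m+\theta$. Let $\psi$ be given, let $V$ be a
subspace of $\bR^n$ of dimension $k$, and let $\delta>0$. There exist a
system $L$, a subspace $W$ of $\ker L$ of dimension $k+1$, a union $\cV$
of $k+1$ distinct hyperplanes of $W$, and a constant $C>0$ such that:
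\begin{itemize}
\item[(i)] the kernel of $L$ is generic;
\item[(ii)] $\dist(\uv,V)\le\delta$ for each non-zero $\uv\in\cV$;
\item[(iii)] for each $X\ge1$, some non-zero $\uw\in\bZ^n$ with
$\|\uw\|\le X$ satisfies
\[
 |L_i(\uw)|\le CX^{-1-\rho_i}\ \ (1\le i\le r)\et
 \|\uw\|\,\dist(\uw,\cV)\le CX^{-1-\rho};
\]
\item[(iv)] $\Phi_L(\uw)\ge\dist(\uw,\cV)/\psi(\|\uw\|)$ for each
$\uw\in\bZ^n$ with $\|\uw\|\ge C$;
\item[(v)] for each non-zero $\uv\in W$ and each $\eta>0$, infinitely many
$\uw\in\bZ^n$ satisfy $\dist(\uw,\uv)\le\eta$ and $\Phi_L(\uw)\le C$.
\end{itemize}
\end{theoremD}

By a \emph{closed cone} we mean the inverse image in
$\bR^n\setminus\{0\}$ of a closed subset of $\bP^{n-1}(\bR)$. Its
\emph{index} is the largest dimension of a subspace of $\bR^n$ disjoint
from it. The index is the only feature of the cone that matters.

\begin{maincorollary}
Let $S$ be a closed cone of index $k$. The inequalities \eqref{eq:main}
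have infinitely many integer solutions for all systems with irrational
kernel and all $\delta,\epsilon>0$ if and only if
\[
 \rho_1+\dots+\rho_r\le m+\frac{\rho_1}{1+\rho_1}.
\]
In the case of equality, there are, for each $\psi$, a number $\delta>0$
and a system $L$ with generic kernel such that
$\Phi_L(\uw)\ge1/\psi(\|\uw\|)$ for all $\uw\in\bZ^n$ of large norm with
$\dist(\uw,S)\le\delta$.
\end{maincorollary}

The condition is sufficient by Theorem C. For the other assertions,
choose $V$ of dimension $k$ and $\delta>0$ with $\dist(\uv,S)\ge3\delta$
for all non-zero $\uv\in V$. By Theorem D(ii), the condition
$\dist(\uw,S)\le\delta$ implies $\dist(\uw,\cV)\ge\delta$. In the case of
equality, we apply (iv) to the function $\delta\psi$. If
$\sigma>m+\theta$, we apply it to the exponents $\rho_i-2\eta$ and the
function $t^\eta$, with $\eta>0$ small.

The theorem of Champagne and Roy concerns the case where $r=1$ and
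$S\cup\{0\}$ is a subspace. A cone of index $k$ need not contain a
subspace of codimension $k$. For example, the zeros of an irreducible
cubic form make a cone of index $1$. So the corollary is more general
even for one form.

For a closed cone $S$ and a system $L$ with kernel $H$, let $\omega(H,S)$
be the supremum of the numbers $\tau$ such that, for each $\delta>0$,
infinitely many $\uw\in\bZ^n$ satisfy $\dist(\uw,S)\le\delta$ and
$\|L(\uw)\|\le\|\uw\|^{-\tau}$. Let
\[
 \rho_{m,r}=\frac{m+1-r+\sqrt{(m+1-r)^2+4mr}}{2r}
\]
be the zero of the increasing function $r\tau-m-\tau/(1+\tau)$ on
$(0,\infty)$.

\begin{theoremE}
Let $S$ be a closed cone of index $k$. As $H$ runs through the irrational
subspaces of $\bR^n$ of dimension $d$, the set of values of $\omega(H,S)$
is $[\rho_{m,r},\infty]$. Those $H$ with $\omega(H,S)=\rho_{m,r}$ form a
subset of the Grassmannian of Hausdorff dimension
\[
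 \alpha_0=(m-1)r+\frac{m+r}{1+\rho_{m,r}},
\]
and so do the generic ones among them.
\end{theoremE}

For $r=1$ and the cones studied in \cite{BK}, the values $\ge m+1$ were
obtained in \cite{BK}, and the minimum in \cite{CR}. The number $\alpha_0$
is also the dimension, computed by Bovey and Dodson \cite{BD}, of the set
of $r\times m$ matrices approximable with exponent $\rho_{m,r}$.

To deduce Theorem B, take $m=1$ and all $\rho_i$ equal to
$\rho_{1,r}=\gamma_r$. Let $S_1$ consist of the non-zero points
$(\ux,\uy)$ for which $\ux$ has equal coordinates, and $S_2$ of those for
which $\ux$ or $-\ux$ has non-negative coordinates. The cone $S_1$ has
index $d-1$. So has $S_2$, since it contains $S_1$ and avoids the subspace
where $\uy=0$ and the coordinates of $\ux$ have sum $0$. Part (i) follows
from Theorem C for $S_1$. Part (ii) follows from the corollary for $S_2$,
applied to the function $\psi_1(t)=\psi(\sqrt t)^{1/2}$. This function
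absorbs constants because, for each $C>0$,
\begin{equation}\label{eq:psi}
 C\psi_1(Ct)\le\psi(t)\quad\text{for all large $t$.}
\end{equation}
Part (iii) follows from Theorem E, as the exponent of $A$ for positive
integers lies between $\omega(H,S_1)$ and $\omega(H,S_2)$, where $H$ is
the graph of $A$. For unequal exponents, the optimality in the corollary
refers to all systems. We do not claim it within the narrower class of
systems $A\ux-\uy$ with $\uy\in\bZ^r$.

The proof of Theorem C follows a sublattice of smallest covolume along a
diagonal flow. This is in the spirit of Grayson's reduction theory
\cite{Gr} and of parametric geometry of numbers \cite{SS,DFSU}, but it
uses only Minkowski's second theorem. For Theorem D, we single out $k+1$
columns of a matrix and keep all but one of them extremely close to
rational points, changing the exceptional column cyclically. This scheme
goes back to Khintchine \cite{Kh} and to Davenport and Schmidt \cite{DS}.
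It was combined with metric arguments in \cite{Sc76,BK} to reach the
exponent $m+1$ for one form. To reach the optimal exponent, we pass from
one column to the next by a random perturbation of a precise size. It
replaces the continued fraction in the recursive step of \cite{Ro}. As in
\cite{Ro}, the stages are so far apart that $\psi$ absorbs the constants
coming from earlier ones. A probabilistic viewpoint is also used in
\cite{HLW} for exact approximation without constraints.

\section{Proof of Theorem C}

The following lemma will also serve for Theorem E. Given a system $L$, we
write $\bar\uw\in\bR^d$ for the first $d$ coordinates of $\uw$. After
permuting the coordinates, we may assume that
$\uw\mapsto(\bar\uw,L(\uw))$ is an isomorphism.

\begin{lemma}\label{lem:structure}
Let $L$ and $S$ be as in Theorem C, with no condition on $\sigma$. Suppose
that \eqref{eq:main} has finitely many integer solutions for some
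$\delta,\epsilon>0$, and that $\sigma\le m+\kappa$ with
$0<\kappa<\min\{1,\rho\}$. Then there is a sequence of triples $(X,N,N')$
of numbers $\ge1$ along which
\begin{equation}\label{eq:XNN}
 N\to\infty,\qquad X\ll N',\qquad N(N')^{\rho/\kappa-1}\ll X^\rho.
\end{equation}
For each triple, there are linearly independent
$\uw_0,\dots,\uw_k\in\bZ^n$ such that $\bar\uw_1,\dots,\bar\uw_k$ are
linearly independent and
\begin{gather*}
 \|\uw_0\|\ll N',\qquad \|\uw_i\|\ll N\quad(1\le i\le k),\\
 \|L(\uw_i)\|\ll\|\uw_i\|X^{-1-\rho}\quad(0\le i\le k).
\end{gather*}
\end{lemma}

\begin{proof}
For $t\ge0$ and a constant $K\ge1$ to be chosen, put
\[
 g_t\uw=\big(e^{-t}\bar\uw,\,Ke^{\rho_1t}L_1(\uw),\dots,
 Ke^{\rho_rt}L_r(\uw)\big).
\]
We call the first $d$ coordinates horizontal and the others vertical.
Given a rational subspace $U$ of $\bR^n$ of dimension $j$, form the matrix
whose columns are the images under $g_t$ of a basis of $U\cap\bZ^n$. Let
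$M_t(U)$ be the largest absolute value of its minors of order $j$, with
$M_t(0)=1$. Up to factors depending only on $n$, this is the covolume of
$g_t(U\cap\bZ^n)$. A minor realizing $M_t(U)$ is called \emph{dominant}.
By Cramer's rule, $g_tU$ projects isomorphically onto the coordinates
given by the rows of a dominant minor, and the maximum norm of a point of
$g_tU$ is at most $n$ times that of its projection.

Say that $U$ is \emph{minimal} at $t$ if it minimizes $M_t(U)$ among the
rational subspaces of all dimensions, and put
\[
 \varphi(t)=kt+\log\min_UM_t(U).
\]
On a bounded interval, only finitely many $U$ ever have $M_t(U)\le1$. So
$[0,\infty)$ is a locally finite union of consecutive compact intervals,
on each of which one subspace is minimal and one of its minors is
dominant. In particular, $\varphi$ is continuous and piecewise linear. The
choice $U=\bR^n$ gives
\begin{equation}\label{eq:phi}
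 \varphi(t)\le(k-d+\sigma)t+O(1)\le\kappa t+O(1).
\end{equation}

\textbf{Step 1.} We claim that, for a suitable $K$ and all large $t$, a
dominant minor of a minimal subspace $U$ has at most $k$ horizontal rows.

Suppose that it has more. Let $\lambda_1,\dots,\lambda_j$ be the
successive minima of $g_t(U\cap\bZ^n)$, and let $U^-\subset U$ be spanned
by integer points realizing the first $j-1$ of them. By Minkowski's second
theorem,
\[
 \lambda_1\cdots\lambda_j\ll M_t(U)\le M_t(U^-)
 \ll\lambda_1\cdots\lambda_{j-1}.
\]
So $\lambda_j\ll1$, and each point of $g_tU$ is within a distance
$c=c(n)$ of $g_t(U\cap\bZ^n)$.

The points of $g_tU$ which vanish at the vertical rows of the minor form a
subspace of dimension at least $k+1$. The norm of such a point is at most
$n$ times that of its horizontal part. Since $\uv\mapsto\bar\uv$ maps $H$
isomorphically onto $\bR^d$, the hypothesis on $S$ provides a unit vector
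$\uv\in H$ with $\dist(\uv,S)=0$ and a point $(\bar\uv,\uy)\in g_tU$ with
$|\uy|\le n$. For $R\ge1$, choose $\uw\in\bZ^n$ with
$|g_t\uw-R(\bar\uv,\uy)|\le c$. Then
\[
 |\bar\uw-Re^t\bar\uv|\le ce^t\et
 |L_i(\uw)|\le(nR+c)K^{-1}e^{-\rho_it}\quad(1\le i\le r).
\]
If $K\ge nR+c$, this gives $\|\uw-Re^t\uv\|\le c'e^t$, where $c'$ depends
only on $L$. We fix $R\ge\max\{1,2c',c'/\delta\}$ and then $K\ge nR+c$
with $(nR+c)(2R)^{\rho_r}\le\epsilon K$. Then $\uw$ is a solution of
\eqref{eq:main} of norm at least $e^t/2$. This is impossible for large
$t$, and the claim follows.

\textbf{Step 2.} Consider one of the above intervals, far from the origin.
Let $U$ be its minimal subspace, and suppose that its dominant minor has
$a\le k$ horizontal rows. If the minor also has a vertical row, then
$\varphi$ has slope at least $k-a+\rho\ge\rho$ on the interval. Otherwise,
we call the interval \emph{flat}. In that case
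$\varphi(t)=(k-a)t+\log N$ for a positive integer $N$. As $\kappa<1$,
\eqref{eq:phi} forces $\dim U=a=k$. For $t$ in a flat interval, we have
\begin{equation}\label{eq:flat}
 |g_t\uw|\le ne^{-t}|\bar\uw|\quad\text{for each $\uw\in U$,}
\end{equation}
and this inequality persists for all smaller $t\ge0$. In particular
$\|\uw\|\ll|\bar\uw|$ on $U$. So $U\cap\bZ^n$ has covolume $\ll N$, and
$U$ is spanned by integer points of norm $\ll N$.

Since $\kappa<\rho$, there are infinitely many flat intervals, by
\eqref{eq:phi}. Since $H$ is irrational, \eqref{eq:flat} shows that a
given $U$ is attached to only finitely many of them. Hence $N\to\infty$
along the flat intervals. Moreover, infinitely often, a flat interval and
the next flat one carry distinct subspaces $U$ and $U'$. Let $N$ and $N'$
be their integers. Let $t_0$ be the end of the first interval, let
$t_1\ge t_0$ be the start of the second, and put $X=e^{t_0}$. Then
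\[
 \log N'-\log N\ge\rho(t_1-t_0)\et \log N'\le\kappa t_1+O(1).
\]
Eliminating $t_1$ gives the last estimate of \eqref{eq:XNN}.

Choose integer points $\uw_1,\dots,\uw_k$ of norm $\ll N$ spanning $U$,
and an integer point $\uw_0\in U'\setminus U$ of norm $\ll N'$. All of
them satisfy the inequality of \eqref{eq:flat} at $t_0$, which gives the
bound for $L(\uw_i)$. Finally,
\[
 M_{t_0}(U)\le M_{t_0}(U+\bR\uw_0)\ll M_{t_0}(U)\,|g_{t_0}\uw_0|
 \ll M_{t_0}(U)\,N'/X,
\]
and so $X\ll N'$.
\end{proof}

If Theorem C were false, the lemma would apply with $\kappa=\theta$. Since
$\rho/\theta-1=\rho$, the two inequalities of \eqref{eq:XNN} would give
$N\ll1$, against $N\to\infty$. This proves Theorem C.

\section{The recursive step}

In this section and the next two, we assume that $\sigma\ge m+\theta$. For
$\uy\in\bR^r$ and $Z>0$, we put $|\uy|_Z=\max_iZ^{\rho_i}|y_i|$.

Let $\Gamma\subset\bR^r$ be the image of the ring of integers of a totally
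real field of degree $r$ under its $r$ embeddings, and let
$T=\bR^r/\Gamma$. By a \emph{box} we mean a set
$B=\prod_{i=1}^r[-b_i,b_i]$ with all $b_i>0$. Each non-zero
$\uy\in\Gamma$ has $|y_1\cdots y_r|\ge1$. If we cut $B$ into
$\lfloor\vol(B)\rfloor+1$ equal slices along one axis, each slice thus
contains at most one point of $\Gamma$. Hence $B$ contains at most
$\vol(B)$ non-zero points of $\Gamma$.

A point $\uz=(Q,\uh)\in\bZ\times\bZ^{m-1}$ is \emph{admissible} if $Q$ is
prime and $|\uh|\le Q$. To such a point we attach the number
$Y=Q^{1/\theta}$, for which $Y^\rho=Q^{1+\rho}$, and two independent
random objects:
\begin{itemize}
\item a homomorphism $\xi\colon\bZ^m\to T$, distributed according to the
Haar measure of the compact group of those with $\xi(\uz)=0$;
\item a point $\beta$, uniformly distributed in
$\prod_{i=1}^r[Y^{-\rho_i},2Y^{-\rho_i}]$.
\end{itemize}
We identify $\xi$ with the point of $T^m$ formed by its values on the
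canonical basis. The last $m-1$ values are independent and uniform on $T$.
Given these, the first is uniform on a coset of $Q^{-1}\Gamma/\Gamma$.

\begin{lemma}\label{lem:random}
Let $R\ge2$. Outside an event of probability $\ll Q^{-r}+R^{-\theta}$, the
kernel of $\xi$ is $\bZ\uz$, and we have
\[
 |u\beta+\zeta|_Z>1/R
\]
whenever $Z\ge R$, $u\in\bZ$, $\uf\in\bZ^m$, $|u|\le Z$, $|\uf|\le Z$, and
$\zeta$ is a non-zero point of the coset $\xi(\uf)$. The implied constant
is independent of $\uz$ and $R$.
\end{lemma}

\begin{proof}
The group $\bZ^m/\bZ\uz$ is the product of $\bZ^{m-1}$ by a group of order
$1$ or $Q$. So $\xi(\uf)$ is uniform on $T$, uniform on
$Q^{-1}\Gamma/\Gamma$, or zero, according as the class of $\uf$ has order
$\infty$, $Q$ or $1$. It follows that $\ker\xi\ne\bZ\uz$ has probability at
most $Q^{-r}$. It also follows, in all three cases, that
\begin{equation}\label{eq:mean}
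 \mathbb{E}\,\#\{\zeta\in\xi(\uf)\cap B\,;\ \zeta\ne0\}\ll\vol(B)
 \quad\text{for each box $B$.}
\end{equation}

Fix $u$, $\uf$ and $B=\prod[-b_i,b_i]$, and put $c_i=|u|Y^{-\rho_i}$. For a
given $\zeta$, the probability that $u\beta+\zeta\in B$ is at most
$\prod 3b_i/(b_i+c_i)$, and it vanishes unless $|\zeta_i|\le b_i+2c_i$ for
each $i$. Applying \eqref{eq:mean} to this larger box, we get
\begin{equation}\label{eq:one}
 \Prob\big(u\beta+\zeta\in B\text{ for some non-zero }
 \zeta\in\xi(\uf)\big)\ll\vol(B).
\end{equation}

Let $p(Z)$ be the probability that $|u\beta+\zeta|_Z\le1/R$ for some $u$
and $\uf$ with $|u|,|\uf|\le2Z$ and some non-zero $\zeta\in\xi(\uf)$. It
suffices to bound the sum of $p(Z)$ over $Z=R,2R,4R,\dots$. The points
$\uf$ in question fall into $\ll Z^{m-1}\min\{Z,Q\}$ classes modulo $\uz$.
Since $\sigma\ge m+\theta$, the estimate \eqref{eq:one} yields
\begin{equation}\label{eq:p1}
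 p(Z)\ll Z^{m-1}Q\cdot Z\cdot R^{-r}Z^{-\sigma}\le R^{-1}(Y/Z)^\theta.
\end{equation}

For $Z\le Y$ there is a second bound. Rounding $u$ towards zero to a
multiple of $\lfloor(Y/Z)^\rho\rfloor$ changes $u\beta$ by a vector $\uy$
with $|\uy|_Z\le2$. The number of such multiples is
$\ll1+Z(Z/Y)^\rho=1+(Z/Q)^{1+\rho}$. Applying \eqref{eq:one} to the box
defined by $|\uy|_Z\le3$, we obtain
\begin{equation}\label{eq:p2}
 p(Z)\ll\frac{\min\{Z,Q\}}{Z^{1+\theta}}\big(1+(Z/Q)^{1+\rho}\big)
 \ll Z^{-\theta}+(Z/Y)^{\rho-\theta}.
\end{equation}
We use \eqref{eq:p2} for $Z\le YR^{-1/\rho}$ and \eqref{eq:p1} for larger
$Z$. The resulting geometric series have sum
$\ll R^{-\theta}+R^{\theta/\rho-1}$, and $1-\theta/\rho=\theta$.
\end{proof}

We now write the points of $\bR^d$ as $\ux=(x_0,\dots,x_k,\ux')$ with
$\ux'\in\bR^{m-1}$, and we read the subscripts of coordinates modulo
$k+1$. For $s\in\bZ$, let $F_s$ be the group of integer points with
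$x_i=0$ for all $i\not\equiv s$. We identify it with $\bZ^m$ through
$\ux\mapsto(x_s,\ux')$. Let $\cM$ be the space of real $r\times d$
matrices. We fix an open ball $\cO_0$ about $0$ in $\cM$, so small that no
column of a difference of two of its elements is a non-zero point of
$\Gamma$.

Suppose that we are given admissible points $\uz_i=(Q_i,\uh_i)\in F_i$ and
points $\up_i\in\Gamma$ for $s-k\le i<s$. Put
\[
 D_s=Q_{s-k}\cdots Q_{s-1},\qquad
 \cP_s=\{A\in\cM\,;\ A\uz_i=\up_i\text{ for }s-k\le i<s\}.
\]
Restriction to $F_s$ is an affine bijection from $\cP_s$ to $\bR^{mr}$.
Reducing modulo $\Gamma$, we get a map $\pi\colon\cP_s\to T^m$ which is
injective on $\cP_s\cap\cO_0$.

Let $\uz_s=(Q_s,\uh_s)\in F_s$ be a further admissible point, with its
number $Y_s$ and its random pair $(\xi,\beta)$. When $\xi=\pi(A^*)$ with
$A^*\in\cP_s\cap\cO_0$, we define $\up_s\in\Gamma$ and $A'\in\cM$ by
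\[
 \up_s=A^*\uz_s,\qquad A'\ux=A^*\ux+x_{s+1}\beta/D_s.
\]
Since $s+1\equiv s-k$, we have
\begin{equation}\label{eq:Aprime}
 A'\in\cP_{s+1}\et A'\uz_{s-k}-\up_{s-k}=Q_{s-k}\beta/D_s.
\end{equation}
For a non-zero point $\ux\in\bR^d$, we set
\[
 \Delta_s(\ux)=
 \begin{cases}
  \min\{|x_0|,\dots,|x_k|\}/|\ux|
   &\text{if $\ux\in\langle\uz_{s-k},\dots,\uz_s\rangle_\bR$,}\\
  1&\text{otherwise.}
 \end{cases}
\]

\begin{lemma}\label{lem:step}
Let $G\subset\cP_s\cap\cO_0$ be a compact set of positive measure in
$\cP_s$. There are constants $c,\mu>0$ and $R\ge2$ with the following
property. Let $\cO$ be open with $G\subset\cO\subset\cO_0$, and let
$\uz_s\in F_s$ be admissible, with $Q_s$ large enough in terms of $\cO$
and of the preceding data. Then, with probability at least $\mu$, the
matrix $A'$ is defined, belongs to $\cO$, and satisfies
\[
 |A'\ux-\uy|_{|\ux|}\ge c\,\Delta_s(\ux)
 \quad\text{for all $(\ux,\uy)\in\bZ^d\times\Gamma$ with $|\ux|\ge R$.}
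\]
\end{lemma}

It is essential that $c$, $\mu$ and $R$ depend neither on $\cO$ nor on
$\uz_s$.

\begin{proof}
Write $Q=Q_s$ and $D=D_s$, and assume that $Q>D$. Let $2\mu$ be the Haar
measure of $\pi(G)$. Let $\Omega$ be a neighbourhood of $G$ in $\cP_s$ with
compact closure in $\cO$. If we add to the first coordinate of $\xi$ an
independent uniform point of a fundamental parallelepiped of
$Q^{-1}\Gamma$, we move $\xi$ by $O(1/Q)$ and obtain a uniform point of
$T^m$. So, for large $Q$, we have $\xi\in\pi(\Omega)$ with probability at
least $2\mu$. In that event, $A'\in\cO$ if $Q$ is large, because $\beta$
tends to $0$. Choose $R$ so that, for large $Q$, the exceptional event of
Lemma \ref{lem:random} has probability at most $\mu$. We assume that
$\xi\in\pi(\Omega)$ and that the exceptional event does not occur.

Let $(\ux,\uy)\in\bZ^d\times\Gamma$ with $|\ux|\ge R$. Put
\[
 \uf=D\ux-\sum_{i=s-k}^{s-1}\frac{D}{Q_i}x_i\uz_i,\qquad
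 \zeta=D(A^*\ux-\uy),\qquad Z=(k+1)D|\ux|.
\]
Then $\uf\in F_s$, $|\uf|\le Z$, $\zeta\in\xi(\uf)$ and
$D(A'\ux-\uy)=x_{s+1}\beta+\zeta$.

\textbf{Case 1.} If $\zeta\ne0$, Lemma \ref{lem:random} gives
$|A'\ux-\uy|_Z>1/(DR)$. Hence $|A'\ux-\uy|_{|\ux|}\ge c$, where
$c=(DR)^{-1}((k+1)D)^{-\rho_r}$.

\textbf{Case 2.} If $\zeta=0$, then $\uf\in\ker\xi=\bZ\uz_s$. So $\ux$ lies
in the span of $\uz_{s-k},\dots,\uz_s$, and $Q$ divides $Dx_s$, hence
$x_s$. If $x_s=0$, then $\Delta_s(\ux)=0$ and there is nothing to prove.
Otherwise $|\ux|\ge Q$. Since $\beta_1\ge Q^{-1-\rho}$, we then find
\[
 |A'\ux-\uy|_{|\ux|}\ge\frac{|x_{s+1}|\,|\ux|^\rho}{DQ^{1+\rho}}
 \ge\frac{|x_{s+1}|}{D|\ux|}\ge c\,\Delta_s(\ux).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:renew}
Given an event of positive probability on which $A'$ is defined, there are
a value of $\up_s$ and a compact set of positive measure in the
corresponding space $\cP_{s+1}$ which consists of matrices $A'$ arising
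from that event with that value of $\up_s$.
\end{lemma}

\begin{proof}
As $\Gamma$ is countable, we may assume that $\up_s$ is constant on the
event. Let $b$ denote the last $m-1$ columns of $A^*$. The equations
$A^*\uz_i=\up_i$ $(s-k\le i\le s)$ determine $A^*$ from $b$, and
$(b,\beta)\mapsto A'$ extends to an affine bijection from $\bR^{mr}$ to
$\cP_{s+1}$. The law of $(b,\beta)$ on the event is absolutely continuous,
so the conclusion follows by inner regularity.
\end{proof}

\section{The main construction}

\begin{lemma}\label{lem:construction}
For each $\psi$, there exist a matrix $A\in\cM$ with algebraically
independent entries, admissible points $\uz_s=(Q_s,\uh_s)\in F_s$ and
points $\up_s\in\Gamma$ for $s\ge-k$, and an unbounded increasing sequence
$(R_s)_{s\ge0}$ such that, for each $s\ge0$,
\begin{itemize}
\item[1)] $Q_s>(s+1)D_s$;
\item[2)] $|A\uz_i-\up_i|_{Y_s}\le3Q_i/D_s$ for $s-k\le i\le s$;
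\item[3)] $|A\ux-\uy|_{|\ux|}\ge\Delta_s(\ux)/\psi(|\ux|)$ for all
$(\ux,\uy)\in\bZ^d\times\Gamma$ with $R_s\le|\ux|<R_{s+1}$.
\end{itemize}
Moreover, all $\uh_s$ can be taken equal to $0$.
\end{lemma}

\begin{proof}
We start with $\uz_i=(2,0)$ and $\up_i=0$ for $-k\le i<0$, and with any
compact set $G_0\subset\cP_0\cap\cO_0$ of positive measure. At the
beginning of stage $s\ge0$, we have an open set $\cO_s\subset\cO_0$ and a
compact set $G_s\subset\cP_s\cap\cO_s$ of positive measure. If $s\ge1$, we
assume that each $A\in G_s$ satisfies 2) at the index $s-1$ with $2$ in
place of $3$, and that
\[
 |A\ux-\uy|_{|\ux|}\ge\frac{2\Delta_{s-1}(\ux)}{\psi(|\ux|)}
 \quad\text{for all $(\ux,\uy)\in\bZ^d\times\Gamma$ with
 $|\ux|\ge R_{s-1}$.}
\]

Let $c,\mu,R$ be the constants that Lemma \ref{lem:step} attaches to $G_s$.
We first choose $R_s\ge R$ with $\psi(R_s)\ge2/c$, and with
$R_s\ge R_{s-1}+1$ if $s\ge1$. Next, we choose an open neighbourhood
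$\cO_{s+1}$ of $G_s$ with closure in $\cO_s$. If $s\ge1$, we take it so
small that all its elements satisfy 2) and 3) at the index $s-1$. This is
possible because 3) involves finitely many $\ux$, and
$\min_{\uy\in\Gamma}|A\ux-\uy|_{|\ux|}$ is continuous in $A$. Finally, we
apply Lemmas \ref{lem:step} and \ref{lem:renew} with $\cO=\cO_{s+1}$ and
$\uz_s=(Q_s,0)$, for a large prime $Q_s$ satisfying 1). They provide
$\up_s$ and a compact set $G_{s+1}\subset\cP_{s+1}\cap\cO_{s+1}$ of
positive measure. By \eqref{eq:Aprime} and the choice of $R_s$, this set
has the properties needed at stage $s+1$. The sets $\cO_s$ have a common
element $A$, and it satisfies 2) and 3) for all $s$.

To obtain algebraic independence, we enumerate the non-zero integer
polynomials in the entries of a matrix. To each of them, say $P$, we
devote $k+1$ consecutive stages $s\equiv0,\dots,k$. Put $P_k=P$. For
$j=k,\dots,1$, let $P_{j-1}$ be a non-zero coefficient of $P_j$, viewed as
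a polynomial in the entries of column $j$. Then $P_0$ involves only column
$0$ and the last $m-1$ columns. So it is not identically zero on $\cP_s$
when $s\equiv0$.

Suppose that $P_j$ is not identically zero on $\cP_s$ at the stage
$s\equiv j$. At the beginning of that stage, we shrink $G_s$ so that $P_j$
has no zero on it. We then choose $\cO_{s+1}$ so that $P_j$ has no zero on
$\cO_{s+1}$, and hence none on $G_{s+1}$. If $j<k$, it follows that
$P_{j+1}$ is not identically zero on $\cP_{s+1}$, because this space is
stable under arbitrary changes of column $j+1$. On reaching $j=k$, we have
ensured that $P(A)\ne0$.
\end{proof}

\section{Proof of Theorem D}\label{sec:D}

We apply Lemma \ref{lem:construction} to the function $\psi_1$ of
\eqref{eq:psi}, with all $\uh_s=0$. A basis of $\Gamma$ identifies $\bZ^n$
with $\bZ^d\times\Gamma$, and this changes norms and projective distances
by bounded factors. Put
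\[
 L(\ux,\uy)=A\ux-\uy,\qquad W=\{(\ux,A\ux)\,;\ \ux'=0\},\qquad
 \cV=V_0\cup\dots\cup V_k,
\]
where $V_j$ is the hyperplane $x_j=0$ of $W$. The points of $\Gamma$ have
algebraic coordinates, so (i) holds. Since $\rho_i/\theta\ge1+\rho_i$, we
have
\begin{equation}\label{eq:YQ}
 Y_s^{-\rho_i}\le Q_s^{-1-\rho_i}\quad(1\le i\le r).
\end{equation}

For (iii), let $X$ be large and let $Q_{s-1}\le X<Q_s$. By 2) and
\eqref{eq:YQ}, the point $\uw=(\uz_{s-1},\up_{s-1})$ has $\|\uw\|\ll X$ and
$|L_i(\uw)|\le3X^{-1-\rho_i}$ for each $i$. It is thus within
$O(X^{-1-\rho})$ of the point $(\uz_{s-1},A\uz_{s-1})$ of $\cV$. This gives
(iii) after rescaling $X$ and enlarging $C$.

For (iv), let $\uw=(\ux,\uy)$ be a lattice point of large norm. If
$|L(\uw)|\le1$, then $\|\uw\|\asymp|\ux|$. With $R_s\le|\ux|<R_{s+1}$, we
then have $\dist(\uw,\cV)\ll\Delta_s(\ux)+|L(\uw)|$. So 3) yields
\begin{equation}\label{eq:iv}
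 \dist(\uw,\cV)\le C'\psi_1(C'\|\uw\|)\,\Phi_L(\uw)
\end{equation}
for a constant $C'$. This inequality is trivial if $|L(\uw)|>1$. By
\eqref{eq:psi}, it implies (iv).

For (v), let $(\uv,A\uv)\in W$ be non-zero. Normalize it so that
$|\uv|=v_j=1$ for some $j$. For large $s\equiv j$, put
\[
 \uw=(\ux,\uy)=\sum_{i=s-k}^{s}\lfloor Q_sv_i/Q_i\rfloor\,(\uz_i,\up_i).
\]
Then $|\ux-Q_s\uv|\le D_s=o(Q_s)$ by 1), while $|L(\uw)|_{Y_s}\ll Q_s$ by
2). So $\uw/Q_s$ tends to $(\uv,A\uv)$, and $\Phi_L(\uw)\ll1$ by
\eqref{eq:YQ}.

It remains to arrange (ii). For $g\in\GL_n(\bQ)$, we may replace $L$, $W$,
$\cV$ by $L\circ g^{-1}$, $gW$, $g\cV$. On clearing denominators, we see
that this preserves (i), (iii), (v) and \eqref{eq:iv}, with other
constants. Choose a line of $W$ contained in no $V_j$, and an endomorphism
$g_0$ of $\bR^n$ which vanishes on this line and maps $W$ onto $V$. Then
$g_0$ maps each $V_j$ isomorphically onto $V$. Hence (ii) holds for any
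$g\in\GL_n(\bQ)$ close enough to $g_0$.

\section{Proof of Theorem E}

In this section, all $\rho_i$ are equal to $\rho$.

\subsection*{The set of values}
Theorem C gives $\omega(H,S)\ge\rho_{m,r}$. For a finite
$\rho\ge\rho_{m,r}$, apply Theorem D with $V$ disjoint from $S$ and with
$\delta$ small. The kernel $H$ of the resulting system has
$\omega(H,S)\le\rho$ by (ii) and (iv). It has $\omega(H,S)\ge\rho$ by (v),
because $W$ meets $S$.

For $j\ge1$, consider the set of all $H$ for which some $\uw\in\bZ^n$
satisfies $\|\uw\|>j$, $\dist(\uw,S)<1/j$ and $\dist(\uw,H)<\|\uw\|^{-j}$.
This set is open. It is also dense: each $H$ meets $S$, so a small rotation
of $H$ contains a rational line close to $S$. By Baire's theorem, some
irrational $H$ belongs to all these sets, and it has $\omega(H,S)=\infty$.

\subsection*{Upper bound for the dimension}
Up to a permutation of coordinates, it suffices to consider the graphs $H$
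of matrices $A$ in a bounded set, with $L(\ux,\uy)=A\ux-\uy$ on
$\bZ^d\times\bZ^r$. Let $\eta>0$ be small. We take $\rho$ slightly larger
than $\rho_{m,r}$, and put $\kappa=r\rho-m$ and $\lambda=\rho/\kappa-1$. As
$\rho$ tends to $\rho_{m,r}$, so does $\lambda$. We may thus assume that
$\kappa<\min\{1,\rho\}$, $\rho-\lambda<\eta$ and $\rho/\lambda<1+\eta$.

Suppose that $H$ is irrational with $\omega(H,S)=\rho_{m,r}$. Then Lemma
\ref{lem:structure} applies, and \eqref{eq:XNN} gives $X\to\infty$,
$N\ll X^{\rho-\lambda}$ and $N'\ll X^{\rho/\lambda}$. We may round $X$ to a
power of $2$. Put $\ell=X^{-1-\rho}$. For large $X$, the points
$\uw_i=(\ux_i,\uy_i)$ of the lemma satisfy
\begin{gather*}
 |\uw_0|\le X^{1+\eta},\qquad |L(\uw_0)|\le X^{1+\eta}\ell,\\
 |\uw_i|\le X^{\eta},\qquad |L(\uw_i)|\le X^{\eta}\ell\quad(1\le i\le k).
\end{gather*}
Choose a set $I$ of $k$ coordinates on which $\ux_1,\dots,\ux_k$ have
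non-zero determinant. By Cramer's rule, there is a non-zero integer
combination $(\ux,\uy)$ of $\uw_0,\dots,\uw_k$ such that $\ux$ vanishes on
$I$ and
\[
 |\ux|\le X^{1+O(\eta)},\qquad |A\ux-\uy|\le X^{1+O(\eta)}\ell<1.
\]
In particular $\ux\ne0$ and $|\uy|\ll|\ux|$.

Fix $X$, $\uw_1,\dots,\uw_k$, $I$ and $(\ux,\uy)$. We cover the
corresponding matrices $A$ by cubes of side $\ell$. Among the $m$ columns
outside $I$, single out one whose index realizes $|\ux|$. The other $m-1$
columns require $\ll\ell^{-(m-1)r}$ cubes. For each of these cubes, the
chosen column requires $(X^{1+O(\eta)}/|\ux|)^r$ cubes, and then the
columns in $I$ require $X^{O(\eta)}$ cubes.

There are $\ll|\ux|^r$ choices for $\uy$, at most $X^{m+O(\eta)}$ for
$\ux$, and $X^{O(\eta)}$ for $\uw_1,\dots,\uw_k$ and $I$. For each $X$ we
thus get at most $X^{m+r+O(\eta)}\ell^{-(m-1)r}$ cubes. Each of our
matrices is covered for infinitely many powers $X$ of $2$. The dimension is
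therefore at most $(m-1)r+(m+r+O(\eta))/(1+\rho)$. Letting $\eta\to0$ gives
the bound $\alpha_0$.

\subsection*{Lower bound for the dimension}
Now let $\rho=\rho_{m,r}$ and $0<\alpha<\alpha_0$. Since $r\rho>m$, we have
$(m+r)/(1+\rho)<r$, and so $\alpha_0<mr$.

\begin{lemma}\label{lem:avoid}
Let $\cN\subset\cM$ have $\alpha$-dimensional Hausdorff measure zero. In
Lemma \ref{lem:construction}, instead of $\uh_s=0$, we can require that
$\uh_s/Q_s\to0$ and that $A\notin\cN$.
\end{lemma}

\begin{proof}
Choose closed cubes $B_1,B_2,\dots$ in $\cM$, of sides $\ell_i\le1$ with
$\sum\ell_i^\alpha<\infty$, such that each point of $\cN$ lies in
infinitely many of them. At stage $s$, we now take a large number $X>s$ and
draw $\uz_s$ uniformly from the set
\[
 \cZ=\{(Q,\uh)\in F_s\,;\ Q\text{ prime},\ X\le Q<2X,\ |\uh|\le X/\log X\},
\]
which has $\gg(X/\log X)^m$ elements. We then draw $(\xi,\beta)$ as before.

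Put $\nu=X^{-m/r}/\log X$. Let $\cE$ be the event that the conclusion of
Lemma \ref{lem:step} holds and that $\xi(\uf)$ is at distance at least
$\nu$ from $0$ in $T$ whenever $0<|\uf|<X$. None of these $\uf$ lies in
$\bZ\uz_s$. So, by \eqref{eq:mean} and the bound $Q^{-r}$ for the
probability that $\ker\xi\ne\bZ\uz_s$, the second condition fails with
probability $\ll X^{-r}+X^m\nu^r=o(1)$. Hence $\Prob(\cE)\ge\mu/2$ for
large $X$. We claim that each cube $B\subset\cM$ of side $\ell\le1$
satisfies
\begin{equation}\label{eq:frostman}
 \Prob(\cE\text{ and }A'\in B)\le C_s\ell^\alpha,
\end{equation}
where $C_s$ may depend on $D_s$ and $\alpha$, but not on $X$ or
$\cO_{s+1}$.

The matrices $A'$ and $A^*$ agree on $F_s$. So the condition $A'\in B$
confines $\xi$ to a cube of side $\ell$ in $T^m$. Given $\xi$, it confines
$\beta$ to a cube of side $D_s\ell$. For a given $\uz_s$, its probability
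is therefore
\begin{equation}\label{eq:givenz}
 \ll\ell^{(m-1)r}(\ell+1/X)^r\min\{1,(\ell X^{1+\rho})^r\}.
\end{equation}
If $\ell\ge1/X$, this is $\ll\ell^{mr}$, and \eqref{eq:frostman} follows.

Suppose that $\ell<1/X$ and that the event in \eqref{eq:frostman} is not
empty. Fix one of its outcomes, with homomorphism $\xi_0$. Any two points
of $\cZ$ differ by a vector of norm less than $X$. So the points
$\xi_0(\uz)$ with $\uz\in\cZ$ are $\nu$-separated in $T$. If $\uz$ and $\xi$
come from another outcome of the event, then $\xi(\uz)=0$, and so
$\xi_0(\uz)$ is within $O(X\ell)$ of $0$. Thus only $\ll1+(X\ell/\nu)^r$
points of $\cZ$ contribute. By \eqref{eq:givenz}, the probability in
\eqref{eq:frostman} is
\[
 \ll(\log X)^{m+r}\,\ell^{(m-1)r}
 \big(X^{-m-r}\min\{1,(\ell X^{1+\rho})^r\}+\ell^r\big).
\]
The minimum is at most $(\ell X^{1+\rho})^{(m+r)/(1+\rho)}$, and
$X<1/\ell$. So the whole expression is
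$\ll(\log(1/\ell))^{m+r}\ell^{\alpha_0}\ll\ell^\alpha$. This proves the
claim.

In the construction, we now choose $R_s$ so that, in addition,
$C_s\sum_{i\ge R_s}\ell_i^\alpha<\mu/2$. With positive probability, $\cE$
then holds and $A'$ lies in no $B_i$ with $i\ge R_s$. We fix a value of
$\uz_s$ for which this remains true. Lemma \ref{lem:renew} provides a set
$G_{s+1}$ disjoint from all these cubes. At the next stage, we take
$\cO_{s+2}$ disjoint from the finitely many $B_i$ with
$R_s\le i<R_{s+1}$. The rest of the construction is unchanged. The
resulting matrix $A$ lies in finitely many $B_i$, and so $A\notin\cN$.
\end{proof}

Let $\cX$ be the set of generic $H$ with $\omega(H,S)=\rho$, and suppose
that its $\alpha$-dimensional Hausdorff measure is zero. For $A\in\cM$, let
$H_A$ be the kernel of the system $L$ defined in Section \ref{sec:D}. As
$\GL_n(\bQ)$ is countable and acts by diffeomorphisms, the set
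\[
 \cN=\{A\in\cM\,;\ gH_A\in\cX\text{ for some }g\in\GL_n(\bQ)\}
\]
also has measure zero. Let $A\notin\cN$ be the matrix given by Lemma
\ref{lem:avoid} for $\psi=\log$, and define $\cV$ as in Section
\ref{sec:D}.

Let $\tau>\rho$, and let $\uw=(\ux,\uy)$ run through a sequence of distinct
lattice points with $|L(\uw)|\ll\|\uw\|^{-\tau}$. By 3), we have
$\Delta_s(\ux)\to0$, where $R_s\le|\ux|<R_{s+1}$. So $\ux$ eventually lies
in the span of $\uz_{s-k},\dots,\uz_s$, and $\min_j|x_j|/|\ux|\to0$. Since
$\uh_s/Q_s\to0$, we also get $|\ux'|/|\ux|\to0$. Hence
$\dist(\uw,\cV)\to0$.

As at the end of Section \ref{sec:D}, there is $g\in\GL_n(\bQ)$ for which
$g\cV$ is disjoint from $S$. The above then shows that
$\omega(gH_A,S)\le\rho$. Since $gH_A$ is generic, Theorem C gives
$gH_A\in\cX$, which contradicts $A\notin\cN$. So $\cX$ has dimension at
least $\alpha$ for each $\alpha<\alpha_0$, and Theorem E is proved.

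\end{document}
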